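\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,textwidth=17cm,textheight=23.5cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\plap}{\Delta_p}
\newcommand{\gr}{\nabla}
\newcommand{\ph}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{\bf H\"older continuity of the time derivative\\ for a doubly nonlinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

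\begin{abstract}
We prove that viscosity solutions to
\[
|\partial_t u|^{p-2}\partial_t u-\plap u=0,\qquad p>2,
\]
have a H\"older continuous time derivative in every dimension $d$. They are of class $C^{1,\alpha}$ jointly in space and time, their gradient has the optimal spatial exponent $1/(p-1)$, and their flux $|\gr u|^{p-2}\gr u$ is Lipschitz in space. The same holds for any positive power of the time derivative. We also construct solutions showing that the H\"older exponent of $\partial_t u$ is at most $C(p)/\sqrt d$, so it cannot be chosen independently of the dimension. As an application, we obtain a pointwise version of the asymptotic mean value formula of del Teso, Fuertes Mor\'an and Rossi.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the interior regularity of viscosity solutions to
\begin{equation}\label{eq:p}
|\partial_t u|^{p-2}\partial_t u-\plap u=0,
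\end{equation}
where $p>2$ and $\plap u=\dv(|\gr u|^{p-2}\gr u)$.

Hynd and Lindgren \cite{HL16} used this flow to approximate the extremals of the Poincar\'e inequality. Recently, del Teso, Fuertes Mor\'an and Rossi \cite{dTFR} obtained its solutions as limits of values of a stochastic game, and characterized them by an asymptotic mean value formula (AMVF). That formula contains a difference quotient in time, and it is imposed on test functions rather than on the solution. The regularity available in the literature is that of \cite{HL19}: solutions are Lipschitz in space and H\"older continuous of order $(p-1)/p$ in time. In that paper, Hynd and Lindgren expect continuous differentiability in space, and describe any improvement of the exponent in time as possibly very delicate.

We settle the question of regularity in time. The proof applies to the larger family
\begin{equation}\label{eq:q}
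|\partial_t u|^{q-2}\partial_t u-\plap u=0,\qquad p>2,\quad q>1.
\end{equation}
Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item For every viscosity solution to \eqref{eq:q}, the time derivative exists at each point and is locally H\"older continuous. No assumption is made on the sign of $u$ or $\partial_t u$, or on the critical set.
\item The gradient is H\"older continuous in space with the optimal exponent $1/(p-1)$, and the flux is Lipschitz in space.
\item For $q>2$, and in particular for \eqref{eq:p}, the best exponent in (i) tends to zero as the dimension grows.
\item Solutions to \eqref{eq:p} satisfy the AMVF of \cite{dTFR} pointwise, except possibly where $\gr u=0$ and $\partial_t u\ne0$. This set has measure zero at every time, and the formula can fail on it.
\end{enumerate}

\subsection{Heuristic description of the proofs}
The function $w=\partial_t u$ formally solves
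\begin{equation}\label{eq:formal}
\partial_t(|w|^{q-2}w)=\dv(A\gr w),\qquad A\approx\rho I,\qquad \rho=|\gr u|^{p-2}.
\end{equation}
Uniform parabolicity is lost both where $\gr u=0$ and, if $q\neq2$, where $w=0$. However, at points where $|w|\approx1$, equation \eqref{eq:q} forces $\rho|D^2u|\gtrsim1$. Hence $1/\rho\lesssim\rho|D^2u|^2$ there, and the right-hand side obeys an energy estimate at each fixed time. Since
\[
2|\gr w|\le\rho^{-1}+\rho|\gr w|^2,
\]
we get unweighted $W^{1,1}$ bounds for truncations of $w$ between two levels far from zero. These bounds are enough for De Giorgi's method, and the argument can be arranged so that levels near zero are never needed.

For (iii) we perturb the stationary solution $x_d$. Then $\rho\approx1$, and \eqref{eq:formal} is a fast diffusion equation. In high dimensions its radial solutions behave like those of a conservation law. A plateau of $w$ shrinks to a point in finite time while losing very little height, so that $w$ almost jumps to zero.

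\subsection{Comments on related literature}
The closest results concern the case $q=2$, in which \eqref{eq:formal} is linear in $w$. There, Lee, Lian, Yun and Zhang \cite{LLYZ} bounded $\partial_t u$ by the Bernstein technique, and Kim and Yun \cite{KY} proved that $\partial_t u$ is H\"older continuous. We use the Bernstein technique as well. The iteration in Section \ref{sec:holder} follows the scheme of \cite{KY}: the rescaled gradient is kept bounded by means of the elliptic theory, until a nondegenerate scale is reached. Our reduction of the oscillation is different. The one in \cite{KY} integrates the identity $\partial_t u=\plap u$ in time, which relies on $q=2$.

The elliptic input is the solution of the $C^{p'}$ conjecture by Lee and Oh \cite{LO}, a recent preprint whose proof is partly computer assisted. The planar case is due to Ara\'ujo, Teixeira and Urbano \cite{ATU}. The idea that a nonvanishing right-hand side makes $1/\rho$ integrable comes from Damascelli and Sciunzi \cite{DS}. We also use Moser's logarithmic test functions \cite{Mo} and the method of intrinsic scaling \cite{DiB}.

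The example in (iii) is motivated by the anomalous extinction profiles of subcritical fast diffusion \cite{Ki,GP}, although we use no result about them. Finally, the pointwise validity of the AMVF for $p$-harmonic functions from \cite{MPR} was studied in the plane in \cite{LM}, and a counterexample in higher dimensions is given in \cite{ACP}.

\section{Preliminaries and main results}

We begin with the elliptic estimates that we take from the literature. Throughout the paper,
\[
\kappa=\frac1{p-1},\qquad p'=1+\kappa=\frac p{p-1}.
\]

\begin{thm}\label{thm:ell}
Let $n\ge1$ and $p>2$. There exist $C>0$ and $\bar\kappa\in(\kappa,1)$, depending only on $n$ and $p$, such that every weak solution to $\plap v=f$ in $B_R\subset\RR^n$, with $|f|\le F$, satisfies
\begin{gather}
\sup_{B_{R/2}}|\gr v|+R^\kappa[\gr v]_{C^\kappa(B_{R/2})}\le C\Big(R^{-1}\osc_{B_R}v+(RF)^\kappa\Big),\label{ell1}\\
\sup_{B_r}|\gr v|\le C\Big(|\gr v(0)|+(r/R)^{\bar\kappa}\sup_{B_R}|\gr v|+(rF)^\kappa\Big),\qquad 0<r\le R.\label{ell2}
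\end{gather}
\end{thm}

Estimate \eqref{ell1} is the rescaled form of \cite[Theorem 1.1]{LO}. Estimate \eqref{ell2} is \cite[Lemma 2.1]{KY}, where it is deduced from \cite[Theorem 1.2]{LO}. The case $n=1$ follows by adding a dummy variable. We also use the classical De Giorgi--Nash and Schauder estimates \cite{GT,Li} and the basic theory of viscosity solutions \cite{CIL}, recalled in Appendix \ref{ap}.

\paragraph*{Notation.}
\begin{itemize}
\item Signed powers are written $(s)^a=|s|^{a-1}s$.
\item $Q_r=B_r\times(-r^{p'},0]$. The symbols $\gr$, $D^2$ and $\dv$ refer to the space variables.
\item For a compact interval $J$, we denote by $|J|$ its length and set $\|J\|=\max_{s\in J}|s|$.
\item $q_-=\min\{1,q-1\}$ and $q_+=\max\{1,q-1\}$.
\end{itemize}

\subsection{Regularity of viscosity solutions}

\begin{thm}\label{thm:main}
Let $d\ge1$, $p>2$ and $q>1$. There exists $\alpha=\alpha(d,p,q)\in(0,1)$ with the following property. Let $u$ be a viscosity solution to \eqref{eq:q} in $Q_1\subset\RR^d\times\RR$ with $|u|\le M_0$. Then $u\in C^1(Q_1)$, and there is $C=C(d,p,q,M_0)$ such that, for all $(x,t),(y,s)\in Q_{1/2}$:
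\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $|\partial_t u(x,t)|\le C$ and
\[
|\partial_t u(x,t)-\partial_t u(y,s)|\le C\big(|x-y|+|t-s|\big)^\alpha.
\]
\item $|\gr u(x,t)|\le C$ and
\[
|\gr u(x,t)-\gr u(y,s)|\le C\big(|x-y|^{\frac1{p-1}}+|t-s|^{\frac1p}\big).
\]
\item The flux $S=|\gr u|^{p-2}\gr u$ satisfies $|S(x,t)-S(y,t)|\le C|x-y|$.
\end{enumerate}
Moreover, for every $t$ we have $\dv S=(\partial_t u)^{q-1}$ almost everywhere in space, and $u(\cdot,t)$ is of class $C^2$ where $\gr u\ne0$.
\end{thm}

Equation \eqref{eq:p} is homogeneous. For $q=p$ the constant is therefore $C(d,p)M_0$ in (a) and (b), and $C(d,p)M_0^{p-1}$ in (c).

\subsection{Optimality}

The exponents for the gradient do not depend on the dimension. The exponent for the time derivative must depend on it.

\begin{thm}\label{thm:ex}
Let $p>2$ and $q>2$. For every $d\ge d_0(p,q)$ there exist $T>0$ and a bounded viscosity solution $U$ to \eqref{eq:q} in $B_1\times(0,\infty)\subset\RR^d\times\RR$ such that $U(x,t)=x_d$ for $t\ge T$, and
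\[
\limsup_{t\uparrow T}\frac{\partial_tU(0,t)}{(T-t)^\alpha}=+\infty
\qquad\text{for every}\quad\alpha>\frac{8}{(q-2)\sqrt{d-1}}.
\]
\end{thm}

\begin{rem}\label{rem:wave}
In every dimension, the spatial exponent in (b) is optimal and $\alpha\le\kappa$. This is shown by a travelling wave, as in \cite{KY} for $q=2$. Let $\sigma$ solve $\sigma'=(1+(\sigma)^\kappa)^{q-1}$ near $0$, with $\sigma(0)=0$. Let $f'=(\sigma)^\kappa$ and $u=t+f(x_1+t)$. Then $u$ is a classical solution off the plane $x_1+t=0$. On this plane no $C^2$ function touches $u$ from above, and those touching from below have $\partial_t\ph=1$ and $\gr\ph=0$. Thus $u$ is a viscosity solution, and $\partial_tu-1=\partial_1u\sim(x_1+t)^\kappa$.
\end{rem}

\subsection{The pointwise AMVF}

We recall the operator introduced in \cite{dTFR}. Let $\theta=\frac{p-2}{p-1}$. With $B$ the ball of radius $\sqrt{2(p+d)}\,r$ centered at $x$, set
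\[
\mathcal M_r[\ph](x)=\frac{p-2}{2(p+d)}\Big(\sup_B\ph+\inf_B\ph\Big)+\frac{d+2}{p+d}\fint_B\ph .
\]
With $c$ ranging over $[\epsilon^{2(p-1)/(3p-4)},\epsilon^{-2/p'}]$, define
\begin{align*}
\A_\epsilon[\ph](x)={}&\frac12\max\Big[\inf_c\Big\{\theta\sup_{B_{\epsilon^2c^{1-\theta}}(x)}\ph+(1-\theta)\mathcal M_{\epsilon c^{-\theta/2}}[\ph](x)\Big\},\,\ph(x)\Big]\\
&+\frac12\min\Big[\sup_c\Big\{\theta\inf_{B_{\epsilon^2c^{1-\theta}}(x)}\ph+(1-\theta)\mathcal M_{\epsilon c^{-\theta/2}}[\ph](x)\Big\},\,\ph(x)\Big].
\end{align*}
By \cite[Theorem 2.4]{dTFR}, if $\ph$ is $C^2$ near $x$, then
\begin{equation}\label{amvf-smooth}
\A_\epsilon[\ph](x)=\ph(x)+\frac{\epsilon^2}2(\plap\ph(x))^{\kappa}+o(\epsilon^2).
\end{equation}

\begin{thm}\label{thm:amvf}
Let $p>2$, let $u$ be a viscosity solution to \eqref{eq:p} in an open set $\Omega\times(0,T)$, and let $\Sigma=\{\gr u=0,\ \partial_tu\ne0\}$. Then every time slice of $\Sigma$ has measure zero, and at every $(x,t)\notin\Sigma$,
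\begin{equation}\label{amvf}
u(x,t+\epsilon^2/2)=\A_\epsilon[u(\cdot,t)](x)+o(\epsilon^2)\qquad\text{as }\epsilon\to0^+.
\end{equation}
At points of $\Sigma$ the same formula holds with error $O(\epsilon^2)$.
\end{thm}

\section{Lipschitz estimates for regular solutions}\label{sec:lip}

All estimates are first proved in a scale invariant class of smooth functions, in dimension $n\ge2$.

\begin{defn}
An odd function $b\in C^\infty(\RR)$ is \emph{admissible} if $b'>0$, $b(1)=1$, and
\[
q_-b(s)\le sb'(s)\le q_+b(s)\qquad\text{for }s>0.
\]
A \emph{regular solution} is a smooth function $u$ with nowhere vanishing gradient that satisfies $b(\partial_tu)=\plap u$ for some admissible $b$.
\end{defn}

The relevant examples are
\[
b_\epsilon(s)=s\Big(\frac{s^2+\epsilon^2}{1+\epsilon^2}\Big)^{\frac{q-2}2},\qquad0<\epsilon\le1.
\]
Theorem \ref{thm:approx} shows that viscosity solutions in dimension $d$ are limits of regular solutions in dimension $n=d+1$. No constant below depends on the choice of $b$.

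An admissible function satisfies
\begin{equation}\label{b-growth}
\lambda^{q_+}b(s)\le b(\lambda s)\le\lambda^{q_-}b(s),\qquad s>0,\quad0<\lambda\le1.
\end{equation}
In particular, on $[1/4,1]$ both $b$ and $b'$ lie between two positive constants depending only on $q$. Given $r,M>0$, set
\[
\mu(r,M)=(rb(M))^\kappa,\qquad Q(r,M)=B_r\times\big(-r\mu(r,M)/M,\,0\big].
\]
If $u$ is a regular solution in $Q(r,M)$ and $\mu=\mu(r,M)$, then
\begin{equation}\label{scaling}
\tilde u(x,t)=\frac{u(rx,\,r\mu t/M)}{r\mu}
\end{equation}
is a regular solution in $Q_1$, with $\tilde b(s)=b(Ms)/b(M)$. At corresponding points, $\partial_t\tilde u=\partial_tu/M$ and $\gr\tilde u=\gr u/\mu$.

For a regular solution we write
\[
w=\partial_tu,\qquad\rho=|\gr u|^{p-2},\qquad A=\rho\Big(I+(p-2)\frac{\gr u\otimes\gr u}{|\gr u|^2}\Big),\qquad\LL=b'(w)\partial_t-\dv(A\gr\,\cdot\,).
\]
Then $\rho I\le A\le(p-1)\rho I$. The equation and its derivatives give
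\begin{equation}\label{lin}
|b(w)|\le C\rho|D^2u|,\qquad\LL w=0,\qquad\LL(\partial_ku)=0\quad(k=1,\dots,n).
\end{equation}

\begin{lem}\label{lem:bern}
There exists $\epsilon_0=\epsilon_0(n,p,q)\in(0,1)$ such that, if $u$ is a regular solution in $\overline B_2\times[-1,0]$ with $|w|\le1$ and $|u|\le\epsilon_0$, then $|w(0,0)|\le1/2$.
\end{lem}

\begin{proof}
We have $|\plap u|\le1$. Estimate \eqref{ell1} on balls of radius $\epsilon_0^{1/p'}$ gives $|\gr u|\le\epsilon_1:=C\epsilon_0^{1/p}$ in $\overline{Q_1}$, and we may assume $\epsilon_1\le1$. Suppose that the conclusion fails. Changing the sign of $u$ if needed, $w(0,0)>1/2$. Consider
\[
z=w+K|\gr u|^{p-1}-|x|^2+t,\qquad K=\tfrac14\epsilon_1^{1-p}.
\]
On the parabolic boundary of $Q_1$ we have $z\le1/4$. Hence $z$ attains its maximum at a point of $Q_1$. At this point $\LL z\ge0$ and $w\ge1/4$. Thus $b'(w)\le C$ and, by \eqref{lin}, $H:=\rho|D^2u|\ge c$.

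Since $p>2$, the function $\Phi(\xi)=|\xi|^{p-1}$ satisfies $D^2\Phi(\xi)\ge c|\xi|^{p-3}I$. By \eqref{lin},
\[
\LL\big(\Phi(\gr u)\big)=-\sum_{i,j,k,l}\Phi_{kl}(\gr u)A_{ij}\,\partial_{ik}u\,\partial_{jl}u\le-c\frac{H^2}{|\gr u|}.
\]
Moreover, $|\gr A|\le CH/|\gr u|$. Since $|\gr u|\le1$ and $H\ge c$, at the maximum point we have
\[
\LL(t-|x|^2)\le C+C\frac H{|\gr u|}\le C\frac{H^2}{|\gr u|}.
\]
Therefore $0\le(C-cK)H^2/|\gr u|$, which is false when $\epsilon_0$ is small.
\end{proof}

\begin{thm}\label{thm:lip}
Let $u$ be a regular solution in $Q_1$ with $|u|\le M_0$, and let $R<1$. There is $C=C(n,p,q,M_0,R)$ such that, in $Q_R$,
\[
|w|+|\gr u|\le C,\qquad|\gr u(x,t)-\gr u(y,s)|\le C\big(|x-y|^\kappa+|t-s|^{1/p}\big).
\]
\end{thm}

\begin{proof}
Let $L=M_0/\epsilon_0$. For $M>0$ put $r(M)=(L^{p-1}/b(M))^{1/p}$, so that $r\mu(r,M)=L$ when $r=r(M)$. By \eqref{scaling}, Lemma \ref{lem:bern} says the following. If $|w(z)|>M/2$ and the cylinder
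\[
z+\overline B_{2r(M)}\times[-L/M,0]
\]
lies in $Q_1$, then this cylinder contains a point where $|w|>M$.

By \eqref{b-growth}, both $\sum_{j\ge0}r(2^jM)$ and $\sum_{j\ge0}L/(2^jM)$ tend to zero as $M\to\infty$, uniformly in $b$. Thus, for $M=M(n,p,q,M_0,R)$ large, a point of $Q_R$ with $|w|>M/2$ would generate a sequence in $Q_{(1+R)/2}$ along which $|w|\to\infty$. This is impossible, since $w$ is continuous in $Q_1$.

We have bounded $w$, and hence $\plap u$, on $Q_R$ for every $R<1$. Now \eqref{ell1} gives the bound for $\gr u$ and its modulus of continuity in space. Finally, $h=u(\cdot,t)-u(\cdot,s)$ satisfies $|h|\le C|t-s|$ and $[\gr h]_{C^\kappa}\le C$. Taylor's formula gives $|\gr h|\le C(|t-s|/r+r^\kappa)$ for small $r$. When $|t-s|$ is small we take $r=|t-s|^{1/p'}$, and otherwise we use the bound for $\gr u$.
\end{proof}

\section{Reduction of the oscillation}\label{sec:osc}

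We first control the inverse of the weight on the set where the time derivative is large.

\begin{lem}\label{lem:hardy}
Let $u$ be a regular solution in $Q_1$ with $|w|\le1$ and $|\gr u|\le\Lambda$. There is $\Gamma=\Gamma(n,p,q,\Lambda)$ such that
\begin{equation}\label{H}\tag{H}
\int\frac{\phi^2}\rho\,dx\le\Gamma\int\big(\phi^2+\rho|\gr\phi|^2+\phi^2\rho|\gr w|^2\big)\,dx
\end{equation}
for every $t\in(-1,0]$ and every Lipschitz function $\phi$, compactly supported in $B_1$, that vanishes on $\{|w(\cdot,t)|<1/2\}$.
\end{lem}

\begin{proof}
Multiply $\dv(A\gr\partial_ku)=b'(w)\partial_kw$ by $\phi^2\partial_ku$, sum over $k$, and integrate by parts in space. Since $b'(w)\le C$ where $\phi\ne0$, Young's inequality yields
\[
\int\phi^2\rho|D^2u|^2\le C\Lambda^2\int\rho|\gr\phi|^2+C\Lambda\int\phi^2|\gr w|.
\]
Where $\phi\ne0$ we also have $\rho^{-1}\le C\rho|D^2u|^2$, by \eqref{lin}. We conclude by writing $|\gr w|\le\epsilon\rho^{-1}+\epsilon^{-1}\rho|\gr w|^2$ with $\epsilon$ small and absorbing the first term.
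\end{proof}

The next theorem is the core of the paper. In its statement, $w$, $\rho$ and $A$ need not come from a function $u$.

\begin{thm}\label{thm:osc}
Let $b$ be admissible and $\Gamma\ge1$. Let $w$, $\rho$ and the symmetric matrix $A$ be smooth in $Q_1$, with
\[
\partial_tb(w)=\dv(A\gr w),\qquad\rho I\le A\le(p-1)\rho I,\qquad0<\rho\le\Gamma.
\]
Assume that \eqref{H} holds for all $t$ and $\phi$ as in Lemma \ref{lem:hardy}. Let $J$ be a compact interval with $|J|>0$, $\|J\|=1$ and $w(Q_1)\subset J$. Then
\[
\osc_{Q_\vartheta}w\le(1-\delta)|J|,
\]
where $\delta,\vartheta\in(0,1/4]$ depend only on $n$, $p$, $q$ and $\Gamma$.
\end{thm}

\begin{proof}
The hypotheses are invariant under $w\mapsto-w$, so we may assume that $J=[1-\omega,1]$ with $0<\omega\le2$. The function $v=(1-w)/\omega$ takes values in $[0,1]$ and solves
\begin{equation}\label{eq:v}
\beta(v)\partial_tv=\dv(A\gr v),\qquad\beta(s)=b'(1-\omega s).
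\end{equation}
If $v\le1/4$, then $w\ge1/2$. Thus \eqref{H} applies to every $\phi$ that vanishes on $\{v>1/4\}$, and
\begin{equation}\label{beta}
c\le\beta\le C\quad\text{on }[0,1/4],\qquad\int_0^1\beta\le C.
\end{equation}
For the last bound, note that $\beta\le C$ on $[0,1]$ if $\omega\le1/2$, while in general the integral equals $(1-b(1-\omega))/\omega\le2/\omega$. In this proof we use the cylinders $P_r=B_r\times(-r,0]$, which contain $Q_r$ for $r\le1$.

\medskip
\textit{Step 1: A De Giorgi lemma. Let $z$ be either $8v-1$ or $2-2v/\sigma$, where $0<\sigma\le1/8$. For each $r\in(0,1/2]$ there is $\nu(r)>0$, independent of $\sigma$, such that}
\begin{equation}\label{DG}
|\{z>0\}\cap P_r|\le\nu(r)\quad\Longrightarrow\quad z\le1\ \text{ in }P_{r/2}.
\end{equation}

We have $z\le z_*$, with $z_*=7$ in the first case and $z_*=2$ in the second. By \eqref{eq:v} and \eqref{beta}, $z$ solves $\tilde\beta(z)\partial_tz=\dv(A\gr z)$, where $\tilde\beta>0$, $\tilde\beta\ge c$ on $[0,1]$, and $\int_0^{z_*}\tilde\beta\le C$. In both cases,
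\[
\{0\le z\le1\}\subset\{v\le1/4\}\qquad\text{and}\qquad|\gr w|\le|\gr z|.
\]
In this step the constants may depend on $r$. Set
\[
k_j=1-2^{-j},\qquad r_j=\frac r2(1+2^{-j}),\qquad Y_j=|\{z>k_j\}\cap P_{r_j}|.
\]
Take a cutoff $0\le\eta\le1$ that equals $1$ in $P_{r_{j+1}}$, vanishes outside $P_{r_j}$ and near its parabolic boundary, and satisfies $|\gr\eta|+|\partial_t\eta|\le C2^j$. The function $G(z)=\int_{k_j}^z\tilde\beta(s)(s-k_j)_+\,ds$ satisfies
\[
c4^{-j}\one_{\{z>k_{j+1}\}}\le G(z)\le C\one_{\{z>k_j\}}.
\]
Testing the equation with $\eta^2(z-k_j)_+$ and using $\rho\le\Gamma$, we get
\begin{equation}\label{energy}
\sup_t\int\eta^2G(z)\,dx+\iint_{\{z>k_j\}}\eta^2\rho|\gr z|^2\le C4^jY_j.
\end{equation}
Hence, for $-r_{j+1}<t\le0$, the set $E(t)=\{z(\cdot,t)>k_{j+1}\}\cap B_{r_{j+1}}$ has measure at most $C16^jY_j$.

Let $\chi$ be the tent function of height $1$ supported in $[k_j,k_{j+1}]$, so that $|\chi'|\le2^{j+2}$. We apply \eqref{H} with $\phi=\eta\chi(z)$, integrate in time and use \eqref{energy}. This gives
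\[
\iint\frac{\eta^2\chi(z)^2}\rho\le C16^jY_j.
\]
Let $X(s)=\int_{-\infty}^s\chi$. Then $0\le X(z)\le\one_{\{z>k_j\}}$, and therefore
\[
\iint\big|\gr(\eta^2X(z))\big|\le\iint\frac{\eta^2\chi(z)^2}\rho+\iint_{\{z>k_j\}}\eta^2\rho|\gr z|^2+C2^jY_j\le C16^jY_j.
\]
Since $\eta^2X(z)=2^{-j-2}$ on $E(t)$, the Sobolev inequality in $W^{1,1}(\RR^n)$ yields $\int|E(t)|^{1-1/n}dt\le C32^jY_j$. Consequently,
\[
Y_{j+1}\le\sup_t|E(t)|^{1/n}\int|E(t)|^{1-1/n}dt\le C\,128^j\,Y_j^{1+1/n}.
\]
Thus $Y_j\to0$ if $Y_0$ is small enough, which proves \eqref{DG}.

\medskip
\textit{Step 2: The alternative.} If $|\{v>1/8\}\cap P_{1/2}|\le\nu(1/2)$, then \eqref{DG} with $z=8v-1$ gives $v\le1/4$ in $P_{1/4}$, and we are done. Otherwise, fix $c_0\in(0,1/2)$ with $c_0(|B_{1/2}|+1)\le\nu(1/2)$. By Fubini's theorem, there is $t_0\in(-1/2,-c_0]$ such that
\begin{equation}\label{slice}
|\{v(\cdot,t_0)>1/8\}\cap B_{1/2}|\ge c_0.
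\end{equation}
We assume \eqref{slice} from now on, and we bound $v$ from below.

\medskip
\textit{Step 3: Two energy estimates.} Let $g$ be a nonincreasing Lipschitz function on $[0,1]$ that vanishes on $[1/4,1]$ and satisfies $g^2\le|g'|$ almost everywhere. Put $\Psi(s)=\int_s^1\beta g$. Testing \eqref{eq:v} with $-\eta^2g(v)$, where $\eta\in C_c^\infty(B_1)$, and using Young's inequality, we obtain
\begin{equation}\label{log}
\frac d{dt}\int\eta^2\Psi(v)+\frac12\int\eta^2|g'(v)|\rho|\gr v|^2\le C\int|\gr\eta|^2.
\end{equation}
Fix $\eta$ equal to $1$ on $B_{3/4}$. The choice $g(s)=(1/4-s)_+$ gives $\iint_{\{v<1/4\}}\eta^2\rho|\gr v|^2\le C$. Then \eqref{H}, with $\phi=\eta\min\{1,(2-8v)_+\}$, implies
\begin{equation}\label{inv}
\iint_{P_{3/4}\cap\{v<1/8\}}\frac1\rho\le C.
\end{equation}
For the rest of the proof we take
\[
g(s)=\Big(\frac1{s+\sigma}-\frac1{1/8+\sigma}\Big)_+,\qquad L=\Psi(0),
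\]
with $\sigma\in(0,1/8]$ to be chosen. By \eqref{beta}, with constants independent of $\sigma$,
\[
L\ge c\log(1/\sigma)-C,\qquad\Psi(\sigma)\ge L-C,\qquad|\Psi'|^2\le C|g'|.
\]
Hence \eqref{log} gives $\iint_{P_{3/4}}\rho|\gr\Psi(v)|^2\le C(L+1)$. Since $\Psi=0$ on $[1/8,1]$, the Cauchy--Schwarz inequality and \eqref{inv} lead to
\begin{equation}\label{W11}
\iint_{P_{3/4}}|\gr\Psi(v)|\le C\sqrt{L+1}.
\end{equation}

\medskip
\textit{Step 4: Conclusion.} Fix $\eta_1\in C_c^\infty(B_{3/4})$ with $\int\eta_1^2=1$ and $\eta_1\ge c$ on $B_{1/2}$, and let $\overline\Psi(t)=\int\eta_1^2\Psi(v)\,dx$. By \eqref{slice}, $\overline\Psi(t_0)\le(1-c_1)L$ with $c_1>0$ independent of $\sigma$. By \eqref{log},
\[
\overline\Psi(t)\le(1-c_1)L+C\qquad\text{for }t_0\le t\le0.
\]
Thus $\Psi(v)-\overline\Psi(t)\ge c_1L-C$ on $\{v<\sigma\}\cap P_{c_0}$. The $L^1$ Poincar\'e inequality in $B_{3/4}$ and \eqref{W11} give
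\[
(c_1L-C)\,|\{v<\sigma\}\cap P_{c_0}|\le\iint_{P_{3/4}}|\Psi(v)-\overline\Psi(t)|\le C\sqrt{L+1}.
\]
We can therefore fix $\sigma=\sigma(n,p,q,\Gamma)$ so small that $|\{v<\sigma\}\cap P_{c_0}|\le\nu(c_0)$. Now \eqref{DG} with $z=2-2v/\sigma$ shows that $v\ge\sigma/2$ in $P_{c_0/2}$. The theorem follows with $\delta=\sigma/2$ and $\vartheta=c_0/2$.
\end{proof}

\section{H\"older continuity of the time derivative}\label{sec:holder}

\subsection{The estimate for regular solutions}

\begin{thm}\label{thm:holder}
There exists $\alpha=\alpha(n,p,q)\in(0,1)$ such that, under the hypotheses of Theorem \ref{thm:lip},
\[
|w(x,t)-w(y,s)|\le C(|x-y|+|t-s|)^\alpha\qquad\text{in }Q_R,
\]
with $C=C(n,p,q,M_0,R)$.
\end{thm}

\begin{proof}
\textit{Step 1: Choice of the constants.} Let $u$ be any regular solution in $Q_1$ with $|w|\le1$, and let $r\le1/2$. Then
\[
\osc_{Q_{2r}}u\le4r\sup_{B_{2r}}|\gr u(\cdot,0)|+2(2r)^{p'}.
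\]
We estimate the right-hand side by \eqref{ell2} at time $0$, and then use \eqref{ell1} at each time. This yields
\begin{equation}\label{growth}
\sup_{Q_r}|\gr u|\le C_1\Big(|\gr u(0,0)|+r^{\bar\kappa}\sup_{Q_1}|\gr u|+r^\kappa\Big),\qquad C_1=C_1(n,p)\ge1.
\end{equation}
Set $\Lambda=3C_12^{(1+q_+)\kappa}$. Take $\Gamma\ge\Lambda^{p-2}$ as in Lemma \ref{lem:hardy}, and the corresponding $\delta,\vartheta$ from Theorem \ref{thm:osc}. Since $\bar\kappa>\kappa$, we can fix $\lambda\in(0,\vartheta]$ with $\lambda^{\bar\kappa}\Lambda\le\lambda^\kappa$. All these numbers depend only on $n$, $p$ and $q$.

Return to the solution in the statement, and translate a given point of $Q_R$ to the origin. Call a pair $(r,J)$, with $|J|>0$, \emph{good} if $u$ is defined in $Q(r,\|J\|)$ and
\[
w\in J\quad\text{and}\quad|\gr u|\le\Lambda\mu(r,\|J\|)\qquad\text{in }Q(r,\|J\|).
\]
By Theorem \ref{thm:lip}, $|w|+|\gr u|\le K$ in some $Q_{r_0}$, where $K$ and $r_0$ depend only on $n,p,q,M_0,R$. For $M\ge K$ and $r=K^{p-1}/b(M)$ we have $\mu(r,M)=K$. If $M$ is large in terms of the same quantities, then $Q(r,M)\subset Q_{r_0}$. So $(r,[-M,M])$ is a good pair, from which we start.

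\medskip
\textit{Step 2: Degenerate scales. If $(r,J)$ is good and}
\begin{equation}\label{deg}
|\gr u(0,0)|\le\lambda^\kappa\mu(r,\|J\|),
\end{equation}
\textit{then $(\lambda r/2,J')$ is good for some $J'\subset J$ with $|J'|=(1-\delta)|J|$.}

By \eqref{scaling}, we may assume that $r=\|J\|=1$. Lemma \ref{lem:hardy} and Theorem \ref{thm:osc} provide an interval $J'\subset J$ of the stated length that contains $w(Q_\lambda)$. Since $\delta|J|\le1/2$, the number $M'=\|J'\|$ lies in $[1/2,1]$. The height of $Q(\lambda/2,M')$ satisfies
\[
2^{-q_+\kappa}(\lambda/2)^{p'}\le(\lambda/2)^{p'}\frac{b(M')^\kappa}{M'}\le\lambda^{p'}.
\]
In particular, $Q(\lambda/2,M')\subset Q_\lambda$. Finally, \eqref{growth} and \eqref{b-growth} give
\[
\sup_{Q_\lambda}|\gr u|\le3C_1\lambda^\kappa\le\Lambda\big(\lambda b(M')/2\big)^\kappa,
\]
which proves the claim.

\medskip
\textit{Step 3: Nondegenerate scales.} We repeat Step 2 as long as \eqref{deg} holds. Since $\gr u(0,0)\ne0$, we reach a good pair for which it fails. Normalize this pair by \eqref{scaling}. Then $|w|\le1$ and $|\gr u|\le\Lambda$ in $Q_1$, and $|\gr u(0,0)|>\lambda^\kappa$. By Theorem \ref{thm:lip}, applied to $u-u(0,0)$, there are $r_*\in(0,1)$ and $\Gamma_*\ge1$, depending only on $n,p,q$, such that
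\[
\Gamma_*^{-1}\le\rho\le\Gamma_*\qquad\text{in }Q_{r_*}.
\]
Let $\delta_*,\vartheta_*$ be the constants of Theorem \ref{thm:osc} for $\Gamma_*$. We now use the cylinders
\[
Z(s,M)=B_s\times(-s^2b(M)/M,\,0],
\]
starting with $Z(r_*,1)\subset Q_{r_*}$. Suppose that $w\in J$ in $Z(s,M)\subset Q_{r_*}$, where $M=\|J\|$. The function
\[
\tilde w(x,t)=M^{-1}w\big(sx,\,s^2b(M)t/M\big)
\]
solves $\partial_t\tilde b(\tilde w)=\dv(\tilde A\gr\tilde w)$ in $Q_1$, where $\tilde b=b(M\,\cdot)/b(M)$ and $\tilde A$ is $A$ in the new variables. Inequality \eqref{H} holds with $\Gamma_*$, simply because $1/\rho\le\Gamma_*$. Theorem \ref{thm:osc} gives $J'\subset J$ with $|J'|=(1-\delta_*)|J|$ and $M\tilde w(Q_{\vartheta_*})\subset J'$.

As before, $M/2\le\|J'\|\le M$. In the new variables, the height of $Z(\vartheta_*s/2,\|J'\|)$ lies between $2^{-q_+}\vartheta_*^2/4$ and $\vartheta_*^2/2\le\vartheta_*^{p'}$. Hence this cylinder is contained in $Z(s,M)$, and $w\in J'$ in it. The argument can thus be repeated indefinitely.

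\medskip
\textit{Step 4: Conclusion.} We have built a nested sequence of backward cylinders with vertex at the origin. At each stage, the radius and the height are multiplied by factors not smaller than some $c(n,p,q)\in(0,1)$. At each stage but one, the length of an interval containing the values of $w$ is multiplied by at most $1-\min\{\delta,\delta_*\}$. Choose $\alpha\in(0,1)$ with $c^\alpha\ge1-\min\{\delta,\delta_*\}$. Then
\[
|w(x,t)-w(0,0)|\le C(|x|+|t|)^\alpha
\]
in the initial cylinder. Outside it we use the bound for $w$. Given two points of $Q_R$, we apply this estimate at the later one.
\end{proof}

\subsection{Passage to viscosity solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:q} is invariant under $u\mapsto r^{-p'}u(rx,r^{p'}t)$. Taking $r$ close to $1$, we may assume that $u\in C(\overline{Q_1})$, provided we prove the estimates in every $Q_R$ with $R<1$.

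\textit{Step 1: Proof of (a) and (b).} Let $u_k$ and $\epsilon_k$ be given by Theorem \ref{thm:approx}. Theorems \ref{thm:lip} and \ref{thm:holder} apply to $u_k+\epsilon_kx_{d+1}$, which is bounded by $M_0+1$ in the unit cylinder for large $k$. By the Arzel\`a--Ascoli theorem, $u\in C^1(Q_1)$, the first derivatives of $u_k$ converge locally uniformly to those of $u$, and (a) and (b) hold. Passing to the limit in the weak formulation, for every $t$ we have
\[
\plap u(\cdot,t)=f:=(\partial_tu(\cdot,t))^{q-1}.
\]
The function $f$ is locally bounded in $C^{\alpha q_-}$.

\textit{Step 2: Proof of (c).} Write $v=u(\cdot,t)$, and let $x_0\in B_R$ satisfy $\mu=|\gr v(x_0)|>0$. Put $r=c\mu^{p-1}$. By (b), for $c=c(d,p,q,M_0,R)$ small, $B_r(x_0)\subset B_{(1+R)/2}$ and $|\gr v-\gr v(x_0)|\le\mu/4$ in this ball. Consider, in $B_1$,
\[
\tilde v(x)=\frac{v(x_0+rx)-v(x_0)}{r\mu}.
\]
Its gradient stays within distance $1/4$ of a unit vector and is bounded in $C^\kappa$. Moreover, $\plap\tilde v=cf(x_0+rx)$ is bounded in $C^{\alpha q_-}$. Difference quotients give $\tilde v\in W^{2,2}_{\rm loc}$, so $\tilde v$ is a strong solution of a uniformly elliptic equation with H\"older coefficients. By Schauder theory, $\tilde v\in C^2$ and $|D^2\tilde v(0)|\le C$. In the original variables,
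\[
|\gr v(x_0)|^{p-2}|D^2v(x_0)|\le C.
\]
Thus the continuous field $S(\cdot,t)$ is $C^1$, with derivative bounded by $C$, on the open subset of $B_R$ where it does not vanish. Restricting it to segments shows that it is Lipschitz in $B_R$. The weak equation then holds almost everywhere.
\end{proof}

\section{An example in high dimensions}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Put $m=d-1$, $k=q-1>1$ and $\gamma=\sqrt m$. We take $m$ so large that
\[
e:=k-1-\frac{2k}\gamma\ge\frac{k-1}2.
\]
In particular, $4<\gamma<m$. We look for $U=x_d+u(x',t)$, where $u$ depends on $x'\in\RR^m$ only through $r=|x'|<1$. Let $a(s)=(1+s^2)^{(p-2)/2}s$, and let $g$ be the smooth radial function with $a(g_r)=r/m$ and $g(1)=0$. Apply Lemma \ref{lem:exist} in $\RR^m$ with this time independent datum, $\ell=K=1$ and $b=b_\epsilon$. Call the solution $u_\epsilon$, and let $w_\epsilon=\partial_tu_\epsilon$.

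\medskip
\textit{Step 1: $0\le w_\epsilon\le1$, and $w_\epsilon$ is nonincreasing in $r$.} It suffices to prove this for the functions $w^j$ of the scheme \eqref{scheme}. They are radial, by uniqueness of the minimizers. Also, $w^0=1$, $w^j\le1$, and $w^j(1)=0$ for $j\ge1$. Testing \eqref{scheme2} with the negative part of $w^j$ gives $w^j\ge0$ by induction. The identity
\[
r^{m-1}a(u^j_r)=\int_0^rb_\epsilon(w^j)s^{m-1}ds
\]
shows that $u^j$ and $w^j$ belong to $C^1([0,1])$.

Suppose that $w^{j-1}$ is nonincreasing. The function $F=r^{m-1}(a(u_r^j)-a(u_r^{j-1}))$ has the sign of $w_r^j$, vanishes at $0$, and satisfies
\[
F'=r^{m-1}\big(b_\epsilon(w^j)-b_\epsilon(w^{j-1})\big).
\]
Let $(r_1,r_2)$ be a component of $\{F>0\}\cap(0,1)$. On it, $b_\epsilon(w^j)-b_\epsilon(w^{j-1})$ is increasing. This difference is nonnegative at $r_1$, since $F(r_1)=0$ and $F>0$ to the right of $r_1$. Hence $F$ increases on $(r_1,r_2)$, which forces $r_2=1$. Then $w^j$ increases strictly up to $w^j(1)=0$, contradicting $w^j\ge0$. So $F\le0$, and $w^j$ is nonincreasing.

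Integrating the equation for $u_\epsilon$ in $r$, we now get $0\le\partial_ru_\epsilon\le a(\partial_ru_\epsilon)\le1/m$. In particular, $|u_\epsilon|\le1/m$. Differentiating the equation in time gives
\begin{equation}\label{radial}
\partial_tb_\epsilon(w_\epsilon)=r^{1-m}\partial_r\big(r^{m-1}D_\epsilon\,\partial_rw_\epsilon\big),\qquad
1\le D_\epsilon:=a'(\partial_ru_\epsilon)\le D_*:=1+\frac{C(p)}{m^2}.
\end{equation}
Theorems \ref{thm:lip} and \ref{thm:holder} apply locally to $x_d+u_\epsilon$. Along a subsequence, $u_\epsilon\to u$ and $w_\epsilon\to w=\partial_tu$ locally uniformly. By stability, $U=x_d+u$ is a viscosity solution to \eqref{eq:q}. The function $u$ is Lipschitz, has the same initial and boundary values as $u_\epsilon$, and satisfies
\begin{equation}\label{flux}
r^{m-1}a(u_r)=\int_0^rw^ks^{m-1}ds\qquad\text{for }t>0.
\end{equation}
In particular $w\not\equiv0$, since otherwise $u=g$ and $u_r=0$.

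\medskip
\textit{Step 2: A moment inequality.} Define
\[
I(t)=\int_0^1w^kr^{\gamma-1}dr,\qquad\Theta(t)=\sup_{0<r<1}r^2w^{k-1},\qquad M(t)=w(0,t).
\]
Multiply \eqref{radial} by $r^{\gamma-1}$ and integrate by parts on $(0,R)$, with $R<1$. Since $\partial_rw_\epsilon\le0$ and $D_\epsilon\ge1$,
\begin{align*}
\frac d{dt}\int_0^Rb_\epsilon(w_\epsilon)r^{\gamma-1}dr&\le(m-\gamma)\int_0^Rr^{\gamma-2}\partial_rw_\epsilon\,dr\\
&=(m-\gamma)\Big(R^{\gamma-2}w_\epsilon(R,t)-(\gamma-2)\int_0^Rw_\epsilon r^{\gamma-3}dr\Big).
\end{align*}
Integrate over $(t_1,t_2)$, and let first $\epsilon\to0$ and then $R\to1$. The boundary term disappears, because $\int_{t_1}^{t_2}w(R,t)\,dt=u(R,t_2)-u(R,t_1)\to0$. With $N=(m-\gamma)(\gamma-2)$, we find
\[
I(t_2)-I(t_1)\le-N\int_{t_1}^{t_2}\!\!\int_0^1wr^{\gamma-3}dr\,dt.
\]
Thus the continuous function $I$ is nonincreasing. Since $I\le\Theta\int_0^1wr^{\gamma-3}dr$,
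\begin{equation}\label{moment}
I'\le-NI/\Theta\qquad\text{almost everywhere on }\{I>0\}.
\end{equation}
Such inequalities may be integrated, since $f(t_2)-f(t_1)\le\int_{t_1}^{t_2}f'$ for every nonincreasing $f$.

\medskip
\textit{Step 3: Extinction.} By monotonicity in $r$, we have $w^kr^\gamma\le\gamma I$ and $w\le M\le1$. Hence $\Theta\le(\gamma I)^{2/\gamma}M^e$, and \eqref{moment} gives $(I^{2/\gamma})'\le-cM^{-e}\le-c$ while $I>0$. So there is $T\in(0,\infty)$ with $I>0$ on $(0,T)$ and $I=0$ on $[T,\infty)$, and
\begin{equation}\label{lower}
I(t)^{2/\gamma}\ge c\int_t^TM(s)^{-e}ds\qquad\text{for }0<t<T.
\end{equation}
For $t\ge T$ we have $w=0$, and then $U=x_d$ by \eqref{flux}.

\medskip
\textit{Step 4: We show that $\Theta(t)\le2mD_*(T-t)$ for $0<t<T$.} Fix such a $t$, and fix $R\in(0,1)$ with $\lambda:=w(R,t)>0$. Let $\Phi(r)=r^{2-m}-R^{2-m}$ and
\[
E_\epsilon(s)=\int_0^Rb_\epsilon\big(\min\{w_\epsilon(r,s),\lambda\}\big)\Phi(r)\,r^{m-1}dr.
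\]
This function is locally Lipschitz. For each $s$, the set $\{r\in(0,R):w_\epsilon(r,s)<\lambda\}$ is an interval $(r_0,R)$, possibly empty. By \eqref{radial}, for almost every $s$,
\[
E_\epsilon'(s)=-\Big[\Phi\,r^{m-1}D_\epsilon\partial_rw_\epsilon\Big]_{r=r_0}+(m-2)\int_{r_0}^RD_\epsilon\partial_rw_\epsilon\,dr\ge-(m-2)D_*\lambda.
\]
Indeed, the first term is nonnegative (it is zero if $r_0=0$), and $w_\epsilon$ drops by at most $\lambda$ on $(r_0,R)$. We integrate from $t$ to $T$ and let $\epsilon\to0$. Since $w(\cdot,T)=0$ and $w(\cdot,t)\ge\lambda$ on $(0,R)$, we obtain
\[
\lambda^k\,\frac{m-2}{2m}R^2\le(m-2)D_*\lambda\,(T-t),
\]
which is the claim.

\medskip
\textit{Step 5: Conclusion.} Step 4 and \eqref{moment} give $(\log I)'\le-N/(2mD_*(T-t))$. Hence, for $T/2<t<T$,
\[
I(t)^{2/\gamma}\le C(T-t)^\nu,\qquad\nu=\frac1{D_*}\Big(1-\frac\gamma m\Big)\Big(1-\frac2\gamma\Big).
\]
For large $m$ we have $\nu\ge1-4/\sqrt m$. Suppose that $M(s)\le C(T-s)^\alpha$ near $T$, for some $\alpha>0$. Then \eqref{lower} gives $I(t)^{2/\gamma}\ge c(T-t)^{1-\alpha e}$. Comparing the two bounds as $t\uparrow T$, we get $1-\alpha e\ge\nu$, that is,
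\[
\alpha\le\frac4{e\sqrt m}\le\frac8{(q-2)\sqrt{d-1}}.\qedhere
\]
\end{proof}

\section{Proof of the pointwise AMVF}

\begin{proof}[Proof of Theorem \ref{thm:amvf}]
We apply Theorem \ref{thm:main} locally. The field $S(\cdot,t)$ is locally Lipschitz, so its derivative vanishes almost everywhere on $\{S(\cdot,t)=0\}$. Hence $\partial_tu(\cdot,t)=0$ almost everywhere on that set, and the slices of $\Sigma$ are null.

Fix $(x,t)$ and write $v=u(\cdot,t)$. Since $u\in C^1$,
\[
u(x,t+\epsilon^2/2)=v(x)+\frac{\epsilon^2}2\partial_tu(x,t)+o(\epsilon^2).
\]
If $\gr v(x)\ne0$, then $v$ is $C^2$ near $x$ and $(\plap v(x))^\kappa=\partial_tu(x,t)$. In this case \eqref{amvf} follows from \eqref{amvf-smooth}.

Assume now that $\gr v(x)=0$. For $c=\epsilon^{-2/p'}$, both $\epsilon^2c^{1-\theta}$ and $\epsilon c^{-\theta/2}$ equal $\epsilon^{2/p'}$. Let $r=\sqrt{2(p+d)}\,\epsilon^{2/p'}$. This choice of $c$ shows that the maximum in $\A_\epsilon[v](x)$ lies between $v(x)$ and $\sup_{B_r(x)}v$, and that the minimum lies between $\inf_{B_r(x)}v$ and $v(x)$. Hence
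\[
|\A_\epsilon[v](x)-v(x)|\le r\sup_{B_r(x)}|\gr v|.
\]
Since $r^{p'}=C\epsilon^2$ and $\bar\kappa>\kappa$, estimate \eqref{ell2} gives, for every small $R$,
\[
\limsup_{\epsilon\to0^+}\frac{|\A_\epsilon[v](x)-v(x)|}{\epsilon^2}\le C\sup_{B_R(x)}|\partial_tu(\cdot,t)|.
\]
As $R\to0$, the right-hand side tends to $C|\partial_tu(x,t)|$. So the error in \eqref{amvf} is $O(\epsilon^2)$, and it is $o(\epsilon^2)$ if $\partial_tu(x,t)=0$.
\end{proof}

\begin{rem}
Formula \eqref{amvf} can fail on $\Sigma$. Take $p=3$, $d=5$ and $u=\frac{3\sqrt5}2t+|x|^{3/2}$, which is a viscosity solution by the argument in Remark \ref{rem:wave}. Here $\mathcal M_r[u(\cdot,0)](0)=\frac{153}{26}r^{3/2}$. Write $c=s\epsilon^{-4/3}$, so that $s\le1$. The expression inside the first infimum is $\frac{\epsilon^2}2(s^{3/4}+\frac{153}{26}s^{-3/8})$, which is smallest at $s=1$, and the second half of $\A_\epsilon$ vanishes. Thus
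\[
\A_\epsilon[u(\cdot,0)](0)=\frac{179}{52}\cdot\frac{\epsilon^2}2,\qquad\text{whereas}\qquad u(0,\epsilon^2/2)=\frac{3\sqrt5}2\cdot\frac{\epsilon^2}2.
\]
\end{rem}

\appendix
\section{Viscosity solutions and their approximation}\label{ap}

\begin{defn}
A continuous function $u$ is a viscosity solution to \eqref{eq:q} if, for every $\ph\in C^2$, we have $(\partial_t\ph)^{q-1}\le\plap\ph$ at the interior local maxima of $u-\ph$, and the opposite inequality at its interior local minima. Here $\plap\ph=0$ where $\gr\ph=0$.
\end{defn}

For $\ell\in[0,1]$, let $a_\ell(\xi)=(|\xi|^2+\ell^2)^{(p-2)/2}\xi$. Equation \eqref{eq:q} reads
\[
\partial_tu=\big(\tr(Da_0(\gr u)D^2u)\big)^{1/(q-1)}.
\]
Since $p>2$, the right-hand side is a continuous degenerate elliptic function of $(\gr u,D^2u)$ alone. The stability and comparison results of \cite[Sections 6 and 8]{CIL} therefore apply. In particular, if two solutions are continuous on a closed bounded cylinder, their distance in the supremum norm is attained on its parabolic boundary.

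We use the familiar identity $\dv a_\ell(\gr u)=\plap(u+\ell x_{d+1})$, where the right-hand side is computed in $\RR^{d+1}$.

\begin{lem}\label{lem:exist}
Let $b$ be admissible and $\ell\in(0,1]$. Let $g$ be smooth on $\overline B_1\times[0,\infty)\subset\RR^d\times\RR$, and let $K\ge1$ satisfy
\[
|\partial_tg|\le K,\qquad|\dv a_\ell(\gr g(\cdot,0))|\le b(K).
\]
Then there is $u\in C(\overline B_1\times[0,\infty))\cap C^\infty(B_1\times(0,\infty))$ such that
\[
b(\partial_tu)=\dv a_\ell(\gr u),\qquad u(\cdot,0)=g(\cdot,0),\qquad|\partial_tu|\le K.
\]
Moreover, $|u-g|\le L(1-|x|^2)$ for $t\le T$, where $L$ depends only on $d,p,q,g,K$ and $T$.
\end{lem}

\begin{proof}
\textit{Step 1: Discretization in time.} Modify $b$ outside $[-K,K]$ so that it is continuous, strictly increasing and of linear growth, and let $\mathsf B(s)=\int_0^sb$. Fix $h\in(0,1)$, and set $u^0=g(\cdot,0)$ and $w^0=b^{-1}(\dv a_\ell(\gr u^0))$. Let $u^j$ be the minimizer in $g(\cdot,jh)+W_0^{1,p}(B_1)$ of the strictly convex, coercive functional
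\[
v\mapsto\int_{B_1}\frac1p(|\gr v|^2+\ell^2)^{p/2}+h\,\mathsf B\Big(\frac{v-u^{j-1}}h\Big)\,dx.
\]
Then
\begin{equation}\label{scheme}
b(w^j)=\dv a_\ell(\gr u^j),\qquad w^j=\frac{u^j-u^{j-1}}h.
\end{equation}
Subtracting two consecutive equations gives
\begin{equation}\label{scheme2}
b(w^j)-b(w^{j-1})=h\dv(A^j\gr w^j),\qquad A^j=\int_0^1Da_\ell(\gr u^{j-1}+sh\gr w^j)\,ds\ge\ell^{p-2}I.
\end{equation}
Testing with $(\pm w^j-K)_+\in W_0^{1,p}(B_1)$, we get $|w^j|\le K$ by induction. Thus the modification of $b$ plays no role.

For large $L$, the function $\phi=g(\cdot,jh)+L(1-|x|^2)$ satisfies $\phi\ge u^j$ in $\overline B_{1/2}$ whenever $jh\le T+1$. In $B_1\setminus B_{1/2}$ it satisfies $|\gr\phi|\ge1$ and $D^2\phi\le-LI$, so that $\dv a_\ell(\gr\phi)\le-L\le-b(K)$. The weak comparison principle gives $u^j\le\phi$. The lower barrier is symmetric.

\medskip
\textit{Step 2: The limit $h\to0$.} By \eqref{ell1}, applied to $u^j+\ell x_{d+1}$, the functions $u^j$ with $jh\le T+1$ are bounded in $C^{1,\kappa}_{\rm loc}(B_1)$. Let $u_h$ be their piecewise affine interpolation in time, and let $w_h=\partial_tu_h$. Along a subsequence, $u_h\to u$ and $\gr u_h\to\gr u$ locally uniformly. The limit satisfies the stated bounds, and $\gr u$ is locally H\"older continuous in $(x,t)$ by interpolation.

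Test \eqref{scheme2} with $\eta^2w^j$, where $\eta\in C_c^\infty(B_1)$, and sum over $j$. The matrices $A^j$ are locally bounded, and
\[
w^j\big(b(w^j)-b(w^{j-1})\big)\ge\int_{w^{j-1}}^{w^j}sb'(s)\,ds.
\]
It follows that $\gr w_h$, and hence $\gr b(w_h)$, is bounded in $L^2_{\rm loc}$. By \eqref{scheme}, $b(w_h)=\dv F_h$, where $F_h\to a_\ell(\gr u)$ locally uniformly. Therefore, as $h,h'\to0$ along the subsequence,
\[
\int_0^T\!\!\int\eta^2|b(w_h)-b(w_{h'})|^2=-\int_0^T\!\!\int(F_h-F_{h'})\cdot\gr\big(\eta^2(b(w_h)-b(w_{h'}))\big)\to0.
\]
So $w_h\to\partial_tu$ in $L^2_{\rm loc}$. The bounded function $v=b(\partial_tu)$ has $\gr v\in L^2_{\rm loc}$, and in the weak sense
\begin{equation}\label{system}
\dv a_\ell(\gr u)=v,\qquad\partial_tv=\dv\Big(\frac{Da_\ell(\gr u)}{b'(b^{-1}(v))}\gr v\Big).
\end{equation}

\medskip
\textit{Step 3: Smoothness.} The second equation in \eqref{system} is locally uniformly parabolic, so $v$ is locally H\"older continuous by the De Giorgi--Nash theorem. Suppose that the spatial derivatives of $v$ and $\gr u$ up to order $i\ge0$ are locally H\"older continuous in $(x,t)$. The parabolic Schauder estimates in divergence form give the same for the derivatives of $v$ of order $i+1$. The elliptic Schauder estimates bound $u(\cdot,t)$ in $C^{i+2,\sigma}_{\rm loc}$ for some $\sigma>0$, locally uniformly in $t$. As $u$ is Lipschitz in time, interpolation shows that its spatial derivatives of order $i+2$ are H\"older continuous in time as well.

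By induction, all spatial derivatives of $u$ are continuous. The identity $\partial_tu=b^{-1}(\dv a_\ell(\gr u))$ then gives all the remaining derivatives.
\end{proof}

\begin{thm}\label{thm:approx}
Let $u\in C(\overline{Q_1})$ be a viscosity solution to \eqref{eq:q}. There exist $\epsilon_k\to0^+$ and functions $u_k\to u$ uniformly in $Q_1$ such that $u_k+\epsilon_kx_{d+1}$ is a regular solution in $B_1\times\RR\times(-1,0]$, with $b=b_{\epsilon_k}$.
\end{thm}

\begin{proof}
Choose $g\in C_c^\infty(\RR^{d+1})$ with $|g-u|\le1/k$ in $\overline{Q_1}$. Apply Lemma \ref{lem:exist} from time $-1$, with $b=b_\epsilon$ and $\ell=\epsilon$. By \eqref{b-growth}, $K$ and $L$ can be chosen independently of $\epsilon$. The bounds of that lemma and \eqref{ell1} show that the solutions are equicontinuous on $\overline{Q_1}$. Along a subsequence $\epsilon\to0$, they converge uniformly to a function $u_g$ that equals $g$ on the parabolic boundary.

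Since $b_\epsilon(s)\to(s)^{q-1}$ and $Da_\epsilon\to Da_0$ locally uniformly, $u_g$ is a viscosity solution to \eqref{eq:q}. By comparison, $|u_g-u|\le1/k$. It remains to take as $u_k$ a member of the subsequence with $\epsilon_k\le1/k$ and $|u_k-u_g|\le1/k$.
\end{proof}

\end{document}
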